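\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
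\newcommand{\pf}{\mathfrak{p}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cha}{Char}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[Hilbert Eisenstein Series of Large Discriminant]{Hilbert Eisenstein Series of Large Discriminant and Heights of Big CM Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for Hilbert Eisenstein series of weight one, and for their central derivatives, over totally real fields of fixed degree $d\ge3$ and growing discriminant with no subfields of very small discriminant other than $\Q$. It shows that the central derivative of the Bruinier--Kudla--Yang $L$-function tends to zero in every signature $(2d-2,2)$, as Li and Zhang found for biquadratic fields in signature $(2,2)$. Consequently, normalized heights of big CM cycles against arithmetic theta lifts of cusp forms tend to zero. We also obtain an asymptotic formula for the intersection of a big CM cycle with each individual special divisor. The proofs use the recently obtained zero-free half-plane for Dedekind zeta functions.
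\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a totally real field of degree $d$ and discriminant $D$, let $K/F$ be a CM extension, and let $\chi$ be its quadratic Hecke character. Write $G=\SL_2$, with upper triangular subgroup $B$, and let $I(s,\chi)$ be the representation of $G(\A_F)$ unitarily induced from $\chi|\cdot|^s$. A standard section $\Phi\in I(s,\chi)$ of parallel weight one gives the Hilbert Eisenstein series
\begin{equation}
E(h,s,\Phi):=\sum_{\gamma\in B(F)\backslash G(F)}\Phi(\gamma h,s),
\end{equation}
whose center of symmetry is $s=0$. For $z=(x_j+iy_j)_j\in\Hb^d$, let $h_z\in G(\R)^d$ be the upper triangular element with positive diagonal that moves $(i,\dots,i)$ to $z$.

These series govern the arithmetic of big CM points. Let $(W,Q)$ be a binary quadratic space over $F$ with even Clifford algebra $K$, negative definite at one real place and positive definite at the others. Then $V=(W,\tr_{F/\Q}Q)$ has signature $(2d-2,2)$, and $W$ defines a CM cycle on the Shimura variety of $V$. For an even lattice $L\subset V$ and $\mu\in L^\vee/L$, let $\Phi_\mu$ be the weight one section whose finite part is the Siegel section of $\cha(\mu+\hat L)$. It is incoherent, so $E(h,0,\Phi_\mu)=0$ \cite{Kud97}. For $\tau=x+iy\in\Hb$, the diagonal restrictions
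$$E_\mu(\tau,s):=y^{-d/2}E(h_{(\tau,\dots,\tau)},s,\Phi_\mu)$$
form a vector of weight $d$ for the Weil representation of $L$. Given a holomorphic cusp form $g=(g_\mu)$ of the same type, put
\begin{equation}\label{eq:L}
L(s,g,W):=\int_{\SL_2(\Z)\backslash\Hb}\sum_\mu E_\mu(\tau,s)\overline{g_\mu(\tau)}\,y^{d-2}\,dx\,dy .
\end{equation}

Up to a normalizing factor, this is the function introduced by Bruinier, Kudla and Yang \cite{BKY12} in their generalization of the Gross--Zagier formula for singular moduli \cite{GZ85}. They conjectured that $L'(0,g,W)$ is a height of the CM cycle divided by its degree. This was proved, apart from contributions of bad primes, in \cite{AGHMP18}, and in a unitary version in \cite{BHKRY20}. The application to the averaged Colmez conjecture in \cite{AGHMP18} is arranged so that $g=0$.

When $d=2$, integrals like \eqref{eq:L} factor as a toric period times a standard $L$-function \cite{Hu16}. Li and Zhang \cite[Theorem 1.4]{LZ25} made this explicit for biquadratic $K$ and deduced that the central derivative tends to zero with the discriminant. That estimate is the main step in their extension of \cite{Li21} to higher level, which says that Borcherds products with effective divisor on $X_0(N)^2$ do not take unit values at Heegner points of large discriminant \cite[Theorem 1.6]{LZ25}. For $d\ge3$ no Euler product is known, and we know of no earlier non-trivial estimate for $L'(0,g,W)$. We prove one here by determining the Eisenstein series itself as $D\to\infty$.

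All our results use the following statement.
\begin{itemize}
\item[(Z)] \emph{There is a constant $\theta<1$ such that no Dedekind zeta function has a zero with $\Re(s)>\theta$.}
\end{itemize}
Its analogue for Dirichlet $L$-functions was proved in \cite{OAI26a}. The general case is \cite[Corollary 19.2]{Liu26}, and has also been announced by Cureton and Thorner (see \cite{FSW26}). These are recent preprints. We need (Z) only for $\zeta_K$, and only through Lemma \ref{lem:Z}. It may therefore also be read as a hypothesis on $K$, weaker than the Riemann hypothesis for $\zeta_K$.

From now on $d\ge3$ is fixed, $\delta:=1/(500d)$, and $D$ is sufficiently large. Call $F$ \emph{generic} if each of its subfields other than $\Q$ has discriminant at least $(\log D)^C$, where $C=C(d)$ is chosen in the proof of Proposition \ref{prop:div}. This is no restriction when $F$ has no intermediate fields, for example when $d$ is prime. We say that $\Phi$ has \emph{level $N$} if its archimedean components are the normalized sections of weight one, and its finite part is bounded by $1$ on $G(\hat\Oc_F)$ and right invariant under the principal congruence subgroup of level $N$. Let $E_B$ be the constant term of $E$, and sum it over the \emph{rational} cusps:
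\begin{equation}
E^\circ(h,s,\Phi):=\sum_{\gamma\in B(\Q)\backslash G(\Q)}E_B(\gamma h,s,\Phi).
\end{equation}
Since $d\ge3$, this converges absolutely on the line $\Re(s)=0$.

\begin{theorem}\label{thm:main}
Let $F$ be generic and let $\Phi$ have level $N$. Put
$$\Rc(z,s):=D^{s/2}\big(E(h_z,s,\Phi)-E^\circ(h_z,s,\Phi)\big).$$
There is $A=A(d)$ such that for all $z\in\Hb^d$ and $s\in i\R$ with $|s|\le1$,
\begin{equation}
|\Rc(z,s)|+\Big|\frac{d}{ds}\Rc(z,s)\Big|\ll_{d,N}\max_j\big(|x_j|+y_j+y_j^{-1}\big)^A\,(\log D)^{-\delta}.
\end{equation}
\end{theorem}

For the applications, fix an even lattice $L$ of signature $(2d-2,2)$ and an integer $c\ge1$. A \emph{CM structure of conductor $c$} on $L$ is a pair $(F,W)$ as above, together with an isometry $V\cong L\otimes\Q$ for which $c\,\Oc_KL\subset L$.

\begin{theorem}\label{thm:L}
For all CM structures of conductor $c$ on $L$ with $F$ generic, we have
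\begin{equation}
L'(0,g,W)\ll_{L,c,g}(\log D)^{-\delta}.
\end{equation}
The same bound holds for $L(s,g,W)$ when $s\in i\R$ and $|s|\le1$.
\end{theorem}

\begin{remark}
CM structures are plentiful. Fix an imaginary quadratic field $\mathbf k$ of discriminant $D_{\mathbf k}$, take any $F$ with $(D,D_{\mathbf k})=1$, and let $K=\mathbf kF$. Norms of ideals of $K$ fill the narrow class group of $F$. So the inverse different of $F$ equals $\beta\Nm_{K/F}\mathfrak A$ for a fractional ideal $\mathfrak A$ and some $\beta\in F$ negative at exactly one place. The even lattice $\mathfrak A\subset(K,\beta\Nm_{K/F})$ has discriminant $|D_{\mathbf k}|^d$, and hence lies in one of finitely many isometry classes.
\end{remark}

The geometric meaning of Theorem \ref{thm:L} is cleanest in the unitary setting of \cite{BHKRY20}. Suppose $D_{\mathbf k}$ is odd, and consider the compactified integral model of the Shimura variety of a self-dual hermitian $\Oc_{\mathbf k}$-lattice of signature $(d-1,1)$. A cusp form $g\in S_d(\Gamma_0(|D_{\mathbf k}|),\chi_{\mathbf k}^d)$ has an arithmetic theta lift $\widehat\theta(g)$, which is an arithmetic divisor class on this model.

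\begin{theorem}\label{thm:height}
Let $\Yc_{\mathrm{big}}$ be a big CM cycle on this model attached to $K=\mathbf kF$, where $F$ is generic and $(D,2D_{\mathbf k})=1$. Then
\begin{equation}
\frac{[\widehat\theta(g):\Yc_{\mathrm{big}}]}{\deg_\C(\Yc_{\mathrm{big}})}\ll_{d,\mathbf k,g}(\log D)^{-\delta}.
\end{equation}
\end{theorem}

For comparison, the same quotient for the metrized bundle of weight one modular forms is asymptotic to $d^{-1}\log D$, by \cite[Theorem D]{BHKRY20} and Lemma \ref{lem:Z}.

Finally, we return to orthogonal Shimura varieties and assume that $L$ is maximal. Let $\Zc(m,\mu)$ and $\Yc$ be the special divisors and the big CM cycle on the integral model of \cite{AGHMP18}, and let $\deg_\C(Y)$ be the degree of $\Yc$ over $\Oc_K$. Denote by $[\Zc(m,\mu):\Yc]_p$ the arithmetic degree of the part of their intersection in characteristic $p$. Let $e(m,\mu)$ be the Fourier coefficients of the holomorphic Eisenstein series of weight $d$ for $L$ whose constant term is $1$ at $\mu=0$ and $0$ at the other cosets. For $m>0$, the number $-e(m,\mu)$ is a positive multiple of the volume of $\Zc(m,\mu)(\C)$ \cite{Kud03}.

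\begin{theorem}\label{thm:int}
Fix $m>0$, $\mu\in L^\vee/L$, $\epsilon>0$ and a finite set $S$ of primes containing the prime factors of $2c|L^\vee/L|$. For all CM structures of conductor $c$ on $L$ with $F$ generic,
\begin{equation}
\frac1{\deg_\C(Y)}\sum_{p\notin S}[\Zc(m,\mu):\Yc]_p=-e(m,\mu)\log D+O\big((\log D)^\epsilon\big).
\end{equation}
In particular, if $\Zc(m,\mu)(\C)$ is non-empty and $D$ is large, then $\Yc$ meets $\Zc(m,\mu)$ in some characteristic outside $S$.
\end{theorem}

This is a higher dimensional counterpart of the non-unit theorems of \cite{Li21,LZ25}. It applies to each special divisor, whether or not it is the divisor of a Borcherds product.

\begin{remark}
The saving in Theorem \ref{thm:L} is a power of $\log D$, whereas \cite{LZ25} saves a power of $D$ when $d=2$. Our method does not give a power saving, and we do not treat unbounded conductors. A condition on subfields is natural, because an intermediate field places the CM cycle in a proper Shimura subvariety.
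\end{remark}

\subsection*{Proof Strategy and New Ingredients}
In section \ref{sec:lat} we write $E$ as a Mellin transform, in a radius $r$, of a $\chi$-twisted count of pairs of vectors of length about $r$ in the unimodular lattices attached to ideals of $F$. These lattices form the torus packets studied in \cite{ELMV11,OAI26b}, but we do not use their equidistribution. Linearly dependent pairs produce $E^\circ$. Independent pairs are rare for small $r$, and Poisson summation exchanges $r$ with $1/r$. The difficulty lies at $r\approx1$. There the count becomes a sum, over about $\sqrt D$ elements $\alpha$ of the inverse different, of divisors of norm about $\sqrt D$. So the moduli are as large as the number of terms.

The same borderline occurs in the work of Hooley \cite{Hoo57}, of Daniel \cite{Dan99}, and of de la Bret\`eche and Tenenbaum on Ch\^atelet surfaces \cite{BT13}. We use Hooley's dichotomy: elements with many prime factors are handled through cancellation of $\chi$ on their divisors, and elements with few prime factors rarely have a divisor of the required size. For a fixed field, the mean values of Hooley's $\Delta$-function that this needs are in \cite{Hoo79,HT88,BT12,Sof16}, and the passage to sparse sequences goes back to \cite{NT98}.

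Two things are new here. Proposition \ref{prop:div} makes that passage uniformly in $F$, although the inverse different may be a very skew lattice. Lemmas \ref{lem:indep} and \ref{lem:few} control skew ideal lattices by pairing their short vectors with short vectors of the dual lattice. The applications are deduced in section \ref{sec:CM}.

\section{Preliminaries}
Put $\ell:=\log D$ and $\ell_2:=\log\ell$. Implied constants may depend on $d$, $N$ and $\theta$, and $X\lesssim Y$ means $X\ll_\epsilon\ell^\epsilon Y$ for every $\epsilon>0$. We embed $F$ in $\R^d$ and write $|x|=\max|x_j|$, while $|t|_\A$ is the modulus of an idele. The different of $F$ is $\df$, and $\sigma_0(\af)$ is the number of divisors of an ideal $\af$. We assume that $F$ is generic and that $\Phi\ne0$ has level $N$. Then the conductor of $\chi$ divides $N$.

\subsection{Primes and Ideals}
Let $P_0:=\exp(\ell_2^2)$ and $P_1:=\exp(\ell/\ell_2^2)$. Denote by $\Pc$ the set of primes $\pf$ of $F$ of residue degree one with $P_0<\Nm\pf\le P_1$. Let $\Omega(\af)$ count, with multiplicity, the prime factors of $\af$ \emph{that lie in $\Pc$}. We may assume $\theta\ge1/2$, and we put $\eta:=(1-\theta)/2\le1/4$.

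\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item For $x\ge P_0$, with sums over primes of degree one,
$$\sum_{\Nm\pf\le x}\log\Nm\pf=x+O(x^{1-\eta}),\qquad\sum_{\Nm\pf\le x}\chi(\pf)\log\Nm\pf\ll x^{1-\eta}.$$
\item For $\Re(s)\ge1-\eta$ we have $L(s,\chi)\ll_\epsilon(D(1+|s|))^\epsilon$.
\item For $\Re(s)=1$ and $|\Im(s)|\le1$ we have $L(s,\chi)^{\pm1}\lesssim1$ and $L'(s,\chi)\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The factors of $\zeta_K(s)=\zeta_F(s)L(s,\chi)$ have degree $d$ and conductor $O(D)$, and by (Z) they have no zeros with $\Re(s)>\theta$. The arguments of \cite[\S5.7]{IK04} apply with $1/2$ replaced by $\theta$. The explicit formula gives (1) with error $O(x^\theta\log^2(Dx))$, and Littlewood's argument gives (2). For (3), bound the primes up to $P_0$ trivially and apply (1) to the others. This gives $\log L(s,\chi)\ll\log\ell_2$ and $(L'/L)(s,\chi)\ll\ell_2^2$.
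\end{proof}

In particular
\begin{equation}\label{eq:mertens}
\sum_{\pf\in\Pc}\frac1{\Nm\pf}=\ell_2-4\log\ell_2+O(1),\qquad\sum_{\pf\in\Pc}\frac{\chi(\pf)}{\Nm\pf}=O(1).
\end{equation}

\begin{lemma}\label{lem:ideals}
For $Y>0$, the number of non-zero ideals of norm at most $Y$ is $\lesssim Y$. The number of those with $\Omega(\af)\le\frac34\ell_2$ is $\lesssim\ell^{-1/30}Y+(P_1Y)^{1/2}$.
\end{lemma}
\begin{proof}
For $0<u\le1$ and $Y\ge2$, the bound for non-negative multiplicative functions in \cite[Theorem 01]{HT88} gives
$$\sum_{\Nm\af\le Y}u^{\Omega(\af)}\ll\frac Y{\log Y}\exp\Big(\sum_{\Nm\pf\le Y}\frac{u^{\Omega(\pf)}}{\Nm\pf}\Big).$$
By Lemma \ref{lem:Z}(1) this is $\lesssim Y$, which proves the first claim, and the second for $Y\le P_1$. For $Y>P_1$ it is $\lesssim\ell^{u-1}Y$. Take $u=\frac34$ and note that $\frac34\log\frac43-\frac14<-\frac1{30}$.
\end{proof}

\subsection{Lattice Points}
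Let $\lambda_i$ and $\lambda_i^*$ be the successive minima, for the norm $|\cdot|$, of a lattice $\Lambda\subset\R^d$ and of its dual $\Lambda^\vee$. The theorems of Minkowski and Mahler \cite[Chapter VIII]{Cas59} give $\prod\lambda_i\asymp\covol\Lambda$ and
\begin{equation}\label{eq:minima}
\#\{x\in\Lambda:|x|\le r\}\asymp\prod_i\max(1,r/\lambda_i),\qquad d^{-1}\le\lambda_i\lambda^*_{d+1-i}\ll1 .
\end{equation}
After rescaling the coordinates, it follows that for all $r_1,\dots,r_d>0$
\begin{equation}\label{eq:dual}
\#\{x\in\Lambda:|x_j|\le r_j\ \forall j\}\asymp\frac{r_1\cdots r_d}{\covol\Lambda}\,\#\{x\in\Lambda^\vee:|x_j|\le r_j^{-1}\ \forall j\}.
\end{equation}

\subsection{Hilbert Eisenstein Series}\label{sub:god}
Let $\psi_F$ be the standard additive character of $\A_F/F$. We use the self-dual measure on $\A_F$, for which $\hat\Oc_F$ has volume $D^{-1/2}$. The measure $d^\times t$ gives each $\Oc_v^\times$ volume one and is $dt/|t|$ at the real places. Fix a finite idele $\partial$ generating $\df$.

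Call a function on $\A_F^n$ \emph{admissible} if it has the form
$$\phi=\phi_\infty\otimes\phi_N\otimes\bigotimes_{v\nmid N\infty}\cha(\Oc_v^n),$$
where $\phi_\infty,\phi_N$ are Schwartz functions, and $\phi_N$ is bounded by $1$ and supported on $\prod_{v\mid N}\Oc_v^n$. In estimates involving $\phi$, the implied constant may contain a fixed Schwartz seminorm of $\phi_\infty$ as a factor. For $n=2$, define the Godement section and two transforms by
\begin{align*}
\Phi_\phi(h,s)&:=\int_{\A_F^\times}\phi((0,t)h)\chi(t)|t|_\A^{s+1}d^\times t,\\
\tilde\phi(x,y)&:=\sqrt D\int_{\A_F}\phi(x,b)\,\psi_F\Big(\frac{-by}{N\partial}\Big)db,\\
\phi^*(x,y)&:=\chi(\partial)D\int_{\A_F^2}\phi(a,b)\,\psi_F\Big(\frac{ay-bx}{N\partial}\Big)da\,db .
\end{align*}
The first is understood by analytic continuation in $s$. Put $L^*(s):=\Gamma_\R(s+2)^dL^{(N)}(s+1,\chi)$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and the Euler factors at $N$ are omitted. Denote by $E_{(\alpha)}$ the $\alpha$-th term in the Fourier expansion of $E$.

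\begin{lemma}\label{lem:god}
There is an admissible $\phi$, with $\phi_\infty$ depending only on $d$, such that $\Phi_\phi=L^*(s)\Phi$ and $\tilde\phi,\phi^*$ are admissible. For $\alpha\in F^\times$ we have
\begin{align}
L^*(s)E(h,s,\Phi)&=\int_{F^\times\backslash\A_F^\times}\sum_{0\ne\xi\in F^2}\phi(t\xi h)\chi(t)|t|_\A^{s+1}d^\times t\qquad(\Re(s)>1),\label{eq:E}\\
L^*(s)E_B(h,s,\Phi)&=\Phi_\phi(h,s)+D^{-s}\Phi_{\phi^*}(h,-s),\label{eq:const}\\
L^*(s)E_{(\alpha/N)}(1,s,\Phi)&=D^{-1/2}\int_{\A_F^\times}\tilde\phi(t,\partial\alpha/t)\chi(t)|t|_\A^sd^\times t .\label{eq:four}
\end{align}
\end{lemma}
\begin{proof}
At each real place take $(y-ix)e^{-\pi(x^2+y^2)}$. Let $\phi_N$ be supported on primitive vectors, with $\phi_N((0,1)h)=\Phi(h,s)$ for $h\in\prod_{v\mid N}G(\Oc_v)$. Evaluating on the maximal compact subgroup gives $\Phi_\phi=L^*(s)\Phi$, and \eqref{eq:E} follows by unfolding. The function $\phi_N$ is periodic modulo $N$, so $\tilde\phi$ and $\phi^*$ are admissible.

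For $\beta\in F$, the vectors $\xi$ with non-zero first coordinate contribute
$$\int_{\A_F^\times}\int_{\A_F}\phi((t,b)h)\psi_F(-\beta b/t)\,db\,\chi(t)|t|_\A^sd^\times t$$
to the $\beta$-th Fourier term. For $\beta=\alpha/N$ this is \eqref{eq:four}. For $\beta=0$, Tate's functional equation turns it into $D^{-s}\Phi_{\phi^*}(h,-s)$. The remaining vectors contribute $\Phi_\phi(h,s)$ to the constant term.
\end{proof}

The map $\phi\mapsto\phi^*$ commutes with right translation by $G(\R)^d$. So evaluating at $h_z$ amounts to evaluating at $1$ after translating $\phi_\infty$ by $h_z$, which changes its seminorms by factors polynomial in $x_j,y_j^{\pm1}$.

\section{Divisor Sums over the Inverse Different}
For a function $H$ on ideals composed of primes in $\Pc$, write
$$\Eb H:=\frac1\ell\sum_{\nf}\frac{H(\nf)}{\Nm\nf},$$
where $\nf$ runs over the square-free ones. We first estimate such means, and then show that they control sums over $\df^{-1}$.

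\subsection{Hooley's Function}
A \emph{test function} is a real $C^2$ function $k$ on $\R$, supported in an interval of length $4$, with $|k|,|k'|,|k''|\le1$. For $\chi'\in\{1,\chi\}$ put
$$\Delta(\nf;\chi',k):=\sup_u|f_\nf(u)|,\qquad f_\nf(u):=\sum_{\af\mid\nf}\chi'(\af)k(\log\Nm\af-u).$$
The next lemma is weaker than the results known for a fixed field, but it is uniform in $F$. Its proof is a form of the moment method in \cite{HT88,BT12}.

\begin{lemma}\label{lem:hooley}
Uniformly for test functions $k$, we have
$$\Eb\,\Delta(\cdot\,;1,k)\lesssim1,\qquad\Eb\big(\Delta(\cdot\,;\chi,k)^2\big)\lesssim1 .$$
\end{lemma}
\begin{proof}
Let either $\nu=1$, $\chi'=1$ and $k\ge0$, or $\nu=2$ and $\chi'=\chi$. For $j\ge1$ and $x\ge P_0$, put
$$\Mc_j(\nf):=\int_\R f_\nf(u)^{\nu j}du,\qquad S_j(x):=\sum_\nf\frac{\Mc_j(\nf)^{1/j}}{\Nm\nf},$$
the sum being over square-free products of primes of degree one with norm in $(P_0,x]$. Using only the bounds on $k$ and $k'$, we show by induction on $j$ that
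\begin{equation}\label{eq:Sj}
S_j(x)\ll_{j,\epsilon}(\log x)^{1+1/j+\epsilon}.
\end{equation}

Let $\kappa>0$ be a small constant, and let $\pf$ run over primes of degree one with norm in $(x,x^{1+\kappa}]$. Then $\kappa':=\sum1/\Nm\pf=\log(1+\kappa)+o(1)$. For $\nf$ occurring in $S_j(x)$ we have
$$f_{\nf\pf}(u)=f_\nf(u)+\chi'(\pf)f_\nf(u-\log\Nm\pf).$$
Since $|f_\nf|,|f_\nf'|\le\sigma_0(\nf)$, Lemma \ref{lem:Z}(1) and partial summation show for $i\ge1$ that
$$\sum_\pf\frac{\chi'(\pf)^if_\nf(u-\log\Nm\pf)^i}{\Nm\pf}=\mathbf 1_{\nu\mid i}\int_{\log x}^{(1+\kappa)\log x}f_\nf(u-v)^i\frac{dv}v+O_i\big(x^{-\eta}\sigma_0(\nf)^i\big).$$
When $\nu\mid i$, the integral lies between $0$ and $\Mc_{i/\nu}(\nf)/\log x$. Also $\int|f_\nf|\ll\sigma_0(\nf)$. The binomial theorem therefore gives
$$\sum_\pf\frac{\Mc_j(\nf\pf)}{\Nm\pf}\le2\kappa'\Mc_j(\nf)+O_j\Big(\frac1{\log x}\sum_{0<i<j}\Mc_i(\nf)\Mc_{j-i}(\nf)+x^{-\eta}\sigma_0(\nf)^{\nu j}\Big).$$
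By Jensen's inequality, $\sum_\pf\Mc_j(\nf\pf)^{1/j}/\Nm\pf$ is at most $(\kappa')^{1-1/j}$ times the $j$-th root of this expression. By the triangle inequality, each additional prime factor multiplies $\Mc_j^{1/j}$ by at most $4$. So ideals with two or more prime factors of norm in $(x,x^{1+\kappa}]$ contribute at most $(e^{4\kappa'}-1-4\kappa')S_j(x)$ to $S_j(x^{1+\kappa})$. Now sum over $\nf$, using H\"older's inequality and $\sum\sigma_0(\nf)^2/\Nm\nf\ll(\log x)^4$. We obtain
\begin{multline*}
S_j(x^{1+\kappa})\le\big(1+2^{1/j}\kappa'+O(\kappa^2)\big)S_j(x)\\
+O_j\Big(1+(\log x)^{-1/j}\sum_{0<i<j}S_i(x)^{i/j}S_{j-i}(x)^{1-i/j}\Big).
\end{multline*}
The last term is $O((\log x)^{1+1/j+\epsilon})$ by induction. As $2^{1/j}\le1+1/j$, we can choose $\kappa$ so that the factor in front of $S_j(x)$ is at most $(1+\kappa)^{1+1/j+\epsilon/2}$. Iterating from $S_j(P_0)\ll1$ proves \eqref{eq:Sj}.

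Thus $\Eb\big(\|f_\nf\|_{\nu j}^\nu\big)\lesssim\ell^{1/j}$ for each fixed $j$. For $\nu=2$, apply this to $k$ and to $k'$, and use $\|f\|_\infty\le\|f\|_{2j}+\|f'\|_{2j}$. For the first claim, note that $\Delta(\nf;1,k)$ is at most $4$ times the largest number of $\af\mid\nf$ with $\log\Nm\af$ in an interval of length one. That number is $\ll\|f_\nf\|_j$ when $f_\nf$ is formed with a fixed non-negative test function that is positive on $[-1,1]$. Since $j$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A Uniform Sieve Bound}
For non-zero $\alpha\in\df^{-1}$, write $\alpha\df=\nf_\alpha\rf_\alpha$, where $\nf_\alpha$ collects all prime factors in $\Pc$, and define
$$w(\alpha):=\sigma_0(\rf_\alpha)\prod_j\big(1+\log^+|\alpha_j|^{-1}\big).$$

\begin{proposition}\label{prop:div}
If $0\le H\le\sigma_0^2$ and $R\ge\ell^{-4}$, then
\begin{equation}
\sum_{\alpha\in\df^{-1},\ 0<|\alpha|\le R}w(\alpha)^3H(\nf_\alpha)\lesssim\sqrt D\,(R^{d-1}+R^{d+1})\big(\Eb H+\ell^{-1}\big).
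\end{equation}
\end{proposition}
\begin{proof}
The lattice $\df^{-1}$ has covolume $D^{-1/2}$ and dual $\Oc_F$. If $R>D$, there are $O(\sqrt DR^d)$ terms by \eqref{eq:dual}, each $O(R^{1/2})$, which suffices. So assume $R\le D$, and put $X:=\sqrt D(R^{d-1}+R^d)$.

An element $\beta\in\Oc_F\setminus\Z$ generates a field of discriminant at most $(2|\beta|)^{d^2}$. Hence $2|\beta|\ge\ell^{C/d^2}$ by genericity. We take $C=d^2(A_1+1)$, where $A_1\ge4$ depends only on $d$ and is chosen in Step 3. Then \eqref{eq:dual} gives
\begin{equation}\label{eq:box}
\begin{split}
\#\{\alpha\in\df^{-1}:|\alpha|\le2R\}&\ll X,\\
\#\{\alpha\in\df^{-1}:|\alpha|\le R,\ \textstyle\min_j|\alpha_j|\le\ell^{-A_1}\}&\ll X\ell^{4-A_1},
\end{split}
\end{equation}
because the dual boxes meet $\Oc_F$ only in rational integers of size at most $1/R$.

\emph{Step 1: long progressions of small diameter.}
For $0\le i\le d$, put $a_i:=(2d)^{i-d}/(3d^2)$, and let $F_i$ be the field generated by the $\beta\in\Oc_F$ with $|\beta|\le D^{a_i}$. It is spanned by products of fewer than $d$ such elements. So it has a $\Q$-basis of algebraic integers of size at most $D^{da_i}$. Therefore $F_d\ne F$, as otherwise $\sqrt D\ll D^{1/3}$. Choose $i<d$ with $F_i=F_{i+1}=:F'$.

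If $\beta\in\Oc_F\setminus F'$, all its translates by $\Oc_{F'}$ have size greater than $D^{2da_i}$. Hence its distance to $F'\otimes\R$ is $\gg D^{2da_i}$. The lattice
$$\Lambda:=\{\lambda\in\df^{-1}:\tr_{F/F'}\lambda=0\}$$
is dual to the orthogonal projection of $\Oc_F$ to $(F'\otimes\R)^\perp$. So it has covolume $\asymp(D_{F'}/D)^{1/2}$ and, by Mahler's transference theorem, a basis $(e_n)$ with $|e_n|\ll D^{-2da_0}$. Put
$$M:=\lfloor D^{a_0}\rfloor,\qquad\Pi:=\Big\{\sum m_ne_n:0\le m_n<M\Big\}.$$
All elements of $\Pi$ have size at most $R$. A sum of non-negative terms over $0<|\alpha|\le R$, extended by zero, is therefore at most the sum over $|\alpha_0|\le2R$ of its averages over $\alpha_0+\Pi$. There are $O(X)$ such progressions. For $q\le M$, the proportion of $\Pi$ in a union of classes modulo $q\Lambda$ is $1+O(q/M)$ times the density of that union.

\emph{Step 2: local densities.}
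Fix $\alpha_0$, and let $\pi(\mf)$ be the density of the $\lambda\in\Lambda$ with $\mf\mid(\alpha_0+\lambda)\df$. It is multiplicative on ideals of coprime norms. Define an ideal $\cf$ of $\Oc_{F'}$ by $\cf^{-1}=\mf^{-1}\cap F'$. The dual group of $\df^{-1}/\mf\df^{-1}$ is $\mf^{-1}/\Oc_F$, and the annihilator of $\Lambda$ in it is
$$\big(\mf^{-1}\cap(\Oc_F+F')\big)/\Oc_F=\cf^{-1}/\Oc_{F'}.$$
Thus $\pi(\mf)=\Nm\cf/\Nm\mf$ if $\cf$ divides $\tr_{F/F'}(\alpha_0)\df_{F'}$, and $\pi(\mf)=0$ otherwise. Moreover $(\Nm\cf)^{[F:F']}$ divides $\Nm\mf$. So if $\Nm\mf=p^j$, then
\begin{equation}\label{eq:dens}
\pi(\mf)\le p^{-\lceil j/2\rceil},\qquad\text{with equality if }j=1.
\end{equation}
Call an element \emph{degenerate} if $[F:F']=2$ and it lies in $\Lambda$. If $\alpha_0$ is not degenerate, then for all but $O(\ell)$ primes $p$
\begin{equation}\label{eq:dens2}
\pi(\mf)\le p^{-2}\qquad\text{whenever }\Nm\mf=p^j,\ j\ge2 .
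\end{equation}
Indeed, an exception requires that $[F:F']=2$ and that $p$ divide the norm of $\tr_{F/F'}(\alpha_0)\df_{F'}$.

\emph{Step 3: divisor moments.}
An ideal of norm at most $D^{d+1}$ is a product of $O(1)$ ideals, each prime or of norm at most $M$. Its number of divisors is therefore $\ll\sigma_0(\mf)^{O(1)}$ for some divisor $\mf$ of norm at most $M$ (compare \cite{Lan89}). Let $(\alpha\df)_{\mathcal Q}$ be the part of $\alpha\df$ above a set $\mathcal Q$ of rational primes. Summing over $\mf$ with \eqref{eq:dens}, we find for fixed $b\ge1$ that
\begin{equation}\label{eq:mom}
\sum_{0<|\alpha|\le R}\sigma_0((\alpha\df)_{\mathcal Q})^b\ll_bX\prod_{p\in\mathcal Q,\ p\le D}\big(1+O_b(1/p)\big).
\end{equation}
Take $\mathcal Q$ to be the set of all primes. Since $|\alpha_j|\ge D^{-d}$, we get $\sum w(\alpha)^6\sigma_0(\alpha\df)^4\ll X\ell^{A_0}$ with $A_0=A_0(d)$. By the Cauchy--Schwarz inequality, we may discard any set of $O(X\ell^{-A_0-2})$ elements. Put $A_1:=A_0+6$.

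\emph{Step 4: exceptional elements.}
We discard the following, in this order.
\begin{itemize}
\item Degenerate $\alpha$. If there are any, then $F'\ne\Q$, and their number is $\ll R^{d/2}(D/D_{F'})^{1/2}\le X\ell^{2d-C/2}$.
\item Those with $\min_j|\alpha_j|\le\ell^{-A_1}$, using \eqref{eq:box}.
\item Those with $p^2\mid\Nm(\alpha\df)$ for a prime $p\in(P_0,P_1]$. By \eqref{eq:dens} and \eqref{eq:dens2}, there are $O(X\ell/P_0)$ of them.
\item Those with $\Nm\nf_\alpha>M^{1/4}$. Here $\nf_\alpha$ has $\gg\ell_2^2$ distinct prime factors, so $\sigma_0(\alpha\df)$ exceeds every fixed power of $\ell$, and \eqref{eq:mom} applies.
\end{itemize}
Let $\mathcal G$ be the set that remains. For $\alpha\in\mathcal G$, the ideal $\rf_\alpha$ lies above primes outside $(P_0,P_1]$. Hence \eqref{eq:mom} gives
\begin{equation}\label{eq:wmom}
\sum_{\alpha\in\mathcal G}w(\alpha)^b\ll_bX\ell_2^{O_b(1)}\qquad\text{for every }b\ge1.
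\end{equation}

\emph{Step 5: the sieve.}
Fix a non-degenerate $\alpha_0$, and an ideal $\nf$ composed of primes in $\Pc$ whose norm is square-free and at most $M^{1/4}$. Among the $\alpha\in\alpha_0+\Pi$ with $\nf\mid\alpha\df$, sift by the primes $p\in(P_0,P_1]$ not dividing $\Nm\nf$, removing $\alpha$ if a prime of $\Pc$ above $p$ divides $\alpha\df$. The density $\gamma(p)$ removed at $p$ is at most $d/p$. By \eqref{eq:dens} and \eqref{eq:dens2},
$$\sum_p\gamma(p)\ge\sum_{\pf\in\Pc}\frac1{\Nm\pf}-O(1).$$
Apply the upper bound sieve of level $M^{1/4}$ \cite[Fundamental Lemma 6.3]{IK04}. Together with \eqref{eq:mertens}, it shows that the proportion of $\alpha\in\alpha_0+\Pi$ with $\nf_\alpha=\nf$ is
$$\ll\frac1{\Nm\nf}\Big(\prod_p(1-\gamma(p))+M^{-1/4}\Big)\lesssim\frac1{\ell\Nm\nf}.$$
Hence $\sum_{\mathcal G}H(\nf_\alpha)\lesssim X\,\Eb H$. Finally, H\"older's inequality, \eqref{eq:mom} and \eqref{eq:wmom} give
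\begin{align*}
\sum_{\mathcal G}w(\alpha)^3H(\nf_\alpha)&\le\Big(\sum_{\mathcal G}w(\alpha)^{6/\epsilon}\Big)^{\epsilon/2}\Big(\sum_{\mathcal G}\sigma_0(\alpha\df)^4\Big)^{\epsilon/2}\Big(\sum_{\mathcal G}H(\nf_\alpha)\Big)^{1-\epsilon}\\
&\ll_\epsilon X\ell^{O(\epsilon)}\big(\Eb H+\ell^{-1}\big).\qedhere
\end{align*}
\end{proof}

A dyadic decomposition in $|\alpha|$ yields
\begin{equation}\label{eq:schw}
D^{-1/2}\sum_{0\ne\alpha\in\df^{-1}}\frac{w(\alpha)^3H(\nf_\alpha)}{(1+|\alpha|)^{d+2}}\lesssim\Eb H+\ell^{-1}.
\end{equation}

\section{Averages over Ideal Lattices}\label{sec:lat}
Let $\Tc$ be the compact set of idele classes $t$ with $|t|_\A=D^{-1/2}$. Embed $r\in\R_{>0}$ diagonally at the real places. We give $\Tc$ the measure $dt$, invariant under idele classes of modulus one, for which
\begin{equation}\label{eq:unfold}
d\int_0^\infty\int_\Tc\Psi(t/r)\,dt\,\frac{dr}r=D^{-1/2}\int_{F^\times\backslash\A_F^\times}\Psi(t)\,d^\times t
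\end{equation}
for all integrable $\Psi$. Note that $\int_\Tc\chi(t)dt=0$. Each $t\in\Tc$ defines a lattice of covolume one,
$$\Lambda_t:=\{t_\infty a:a\in F,\ t_fa\in\hat\Oc_F\}\subset\R^d .$$
Its dual is $\Lambda_{\partial/t}$, and $t\mapsto\partial/t$ is a measure preserving involution of $\Tc$. To a non-zero vector $x=t_\infty a\in\Lambda_t$ we attach the integral ideal generated by $t_fa$. It has norm $|x_1\cdots x_d|\sqrt D$, so $|x|\ge1/D$.

Let $n_t(r)$ and $n_t^*(r)$ count the non-zero vectors with $|x|\le r$ in $\Lambda_t$ and in its dual. Let $n_t^\flat(r)$ count those in $\Lambda_t$ whose ideal satisfies $\Omega\le\frac34\ell_2$. By \eqref{eq:dual},
\begin{equation}\label{eq:ndual}
1+n_t(r)\asymp r^d\big(1+n_t^*(1/r)\big).
\end{equation}

\subsection{One Vector}
\begin{lemma}\label{lem:one}
For $r>0$ we have $\int_\Tc n_t(r)dt\lesssim r^d$, and for $r\ge1$ we have $\int_\Tc n_t^\flat(r)dt\lesssim r^d\ell^{-1/30}$. For $\varphi$ admissible on $\A_F$ and $r>0$,
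\begin{equation}\label{eq:twist}
\int_\Tc\chi(t)\sum_{a\in F^\times}\varphi(ta/r)\,dt\ll r^{d(1-\eta)}D^{-\eta/4}.
\end{equation}
\end{lemma}
\begin{proof}
The counts increase with the radius, so we may average it over $[r,2r]$. By \eqref{eq:unfold}, each of the first two integrals is
$$\ll D^{-1/2}\int_{|x|\le1}\mathcal N\big((2r)^d\sqrt D\,|x_1\cdots x_d|\big)\,d^\times x,$$
where $\mathcal N$ is the corresponding counting function from Lemma \ref{lem:ideals}. This gives the first two bounds. By \eqref{eq:unfold} and Mellin inversion, the left side of \eqref{eq:twist} equals
$$\frac1{2\pi i}\int_{(2)}r^{ds}D^{(s-1)/2}\int_{\A_F^\times}\varphi(t)\chi(t)|t|_\A^sd^\times t\,ds .$$
The inner integral is $L^{(N)}(s,\chi)$ times a function that is holomorphic and $O((1+|s|)^{-2})$ for $\frac34\le\Re(s)\le2$. Move the contour to $\Re(s)=1-\eta$ and apply Lemma \ref{lem:Z}(2).
\end{proof}

\subsection{Two Vectors}
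A vector $t_\infty a$ of $\Lambda_t$ and a vector $b/t_\infty$ of its dual have product $\alpha=ab\in\df^{-1}$, and their ideals multiply to $\alpha\df$. Let $\varphi$ be admissible on $\A_F^2$, where we also allow $\varphi_\infty$ to be the characteristic function of a box. For $\chi'\in\{1,\chi\}$, a test function $k$ and a set $\mathcal X\subset F^\times$, equation \eqref{eq:unfold} gives
\begin{multline*}
d\int_0^\infty k(d\log r)\int_\Tc\chi'(t)\sum_{ab\in\mathcal X}\varphi\Big(\frac{ta}r,\frac{r\partial b}t\Big)dt\,\frac{dr}r\\
=D^{-1/2}\sum_{\alpha\in\mathcal X}\int_{\A_F^\times}\varphi(t,\partial\alpha/t)\chi'(t)\,k\big(-\log(|t|_\A\sqrt D)\big)\,d^\times t .
\end{multline*}
The last integrand vanishes unless $t_f$ generates an integral divisor of $\alpha\df$. Integrate first over the components of $t$ at $\Pc$, and then take absolute values. This bounds the expression by
\begin{equation}\label{eq:pair}
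D^{-1/2}\sum_{\alpha\in\mathcal X\cap\df^{-1}}\Delta(\nf_\alpha;\chi',k)\,\sigma_0(\rf_\alpha)\int_{(\R^\times)^d}|\varphi_\infty(x,\alpha/x)|\,d^\times x .
\end{equation}
The product of the last two factors is $\ll w(\alpha)(1+|\alpha|)^{-d-2}$.

\begin{lemma}\label{lem:pair}
If $\ell^{-4}\le r_1r_2\le1$, then $\int_\Tc n_t(r_1)n_t^*(r_2)dt\lesssim(r_1r_2)^{d-1}$.
\end{lemma}
\begin{proof}
Put $R=2r_1r_2$. For $r\in[r_1,2r_1]$, the integrand is at most $n_t(r)n_t^*(R/r)$. Apply \eqref{eq:pair} with $\chi'=1$, $\mathcal X=F^\times$, with $\varphi$ the characteristic function of $\hat\Oc_F^2\times\{|x|\le1,|y|\le R\}$, and with $k$ a translate of a fixed non-negative bump function, supported in $[d\log r_1,d\log2r_1]$. Only $|\alpha|\le R$ contribute. Now use Proposition \ref{prop:div} and Lemma \ref{lem:hooley}.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $J(r)$ be the integral of $n_t(r)^2$ over those $t\in\Tc$ for which $\Lambda_t$ contains two linearly independent vectors of size at most $r$. Then
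$$J(r)\lesssim r^d(r+r^d+\ell^{-4}).$$
\end{lemma}
\begin{proof}
Let $T=\min(\max(1,1/r),\ell^4)$. For the $t$ in question we have $\lambda_2\le r$. So \eqref{eq:minima} and \eqref{eq:ndual} give
$$n_t(r)\ll T^{-2}\big(1+n_t(Tr)\big)\ll T^{d-2}r^d\big(1+n_t^*(1/(Tr))\big).$$
Multiply by $n_t(r)$ and integrate. Lemmas \ref{lem:one} and \ref{lem:pair} yield $J(r)\lesssim r^d(T^{d-2}r^d+T^{-1})$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:few}
For $r\ge1$ we have $\int_\Tc n_t^\flat(r)n_t^*(r)dt\lesssim r^{2d}\ell^{-1/210}$.
\end{lemma}
\begin{proof}
Let $T=\ell^{1/35}$ and $m_t:=1+n_t(1)\asymp1+n_t^*(1)$. By \eqref{eq:minima}, both $n_t(r)$ and $n_t^*(r)$ are $\ll r^dm_t$. So by Lemma \ref{lem:one}, the $t$ with $m_t\le T$ contribute $\lesssim r^{2d}T\ell^{-1/30}=r^{2d}\ell^{-1/210}$.

Suppose $m_t>T$, and put $u=T^{-1/d}$. Since $\lambda_i\lambda^*_{d+1-i}\ge1/d$, either $\Lambda_t$ or its dual has at most $d/2$ successive minima below $d^{-1/2}$. By \eqref{eq:minima}, that lattice has $\gg u^{d/2}m_t\ge T^{1/2}$ vectors of size at most $u$. As $T$ is large, omitting the zero vector does not affect these lower bounds. Therefore
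$$m_t^2\ll u^{-d/2}\big(n_t(u)n_t^*(1)+n_t(1)n_t^*(u)\big).$$
By Lemma \ref{lem:pair}, these $t$ contribute $\lesssim r^{2d}u^{d/2-1}$. Since $d\ge3$, we have $u^{d/2-1}\le T^{-1/6}=\ell^{-1/210}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\phi$ be as in Lemma \ref{lem:god}, translated by $h_z$. Define
$$\Theta(r,\phi):=r^{-d}\int_\Tc\chi(t)\sum_{\xi\in F^2}\phi(t\xi/r)\,dt .$$
The term $\xi=0$ contributes nothing. Let $\Theta^\circ(r,\phi)$ be the contribution of the $F$-multiples of vectors in $\Q^2$. The other $\xi$ correspond to linearly independent pairs in $\Lambda_t$. Poisson summation in both variables, respectively in the second variable, gives
\begin{equation}\label{eq:poisson}
\Theta(r,\phi)=\Theta(1/r,\phi^*)=\int_\Tc\chi(t)\sum_{a,b\in F}\tilde\phi\Big(\frac{ta}r,\frac{r\partial b}t\Big)dt .
\end{equation}
In particular, for fixed $F$, the function $\Theta(r,\phi)$ decays rapidly at $0$ and at $\infty$. We need three estimates. The first two use only admissibility, and so also hold for $\phi^*$.

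\emph{Dependent pairs.} For each primitive $\xi\in\Z^2$ up to sign, apply \eqref{eq:twist} to the admissible function $x\mapsto\phi_f(x_f\xi)\phi_\infty(x_\infty\xi/|\xi|)$ with radius $r/|\xi|$. Since $d(1-\eta)\ge9/4$, the sum over $\xi$ converges, and
\begin{equation}\label{eq:dep}
\Theta^\circ(r,\phi)\ll r^{-d\eta}D^{-\eta/4}\qquad(r>0).
\end{equation}

\emph{Independent pairs for small $r$.} Recall that $J(r)=0$ for $r<1/D$. For $r\le1$, the decay of $\phi_\infty$ and Lemma \ref{lem:indep} give
\begin{equation}\label{eq:small}
\Theta(r,\phi)-\Theta^\circ(r,\phi)\ll r^{-d}\sum_{i\ge0}2^{-3di}J(2^ir)\lesssim r+\ell^{-4}\min(1,rD).
\end{equation}

\emph{The middle range.} We claim that for a test function $k$ supported in $[n-1,n+1]$,
\begin{equation}\label{eq:middle}
\int_0^\infty\Theta(r,\phi)k(d\log r)\frac{dr}r\lesssim e^{2|n|}\ell^{-1/210}.
\end{equation}
Use the last expression in \eqref{eq:poisson}. On the support of the integrand, $u:=\max(r,1/r)$ satisfies $u^d\ll e^{|n|}$. By \eqref{eq:twist} and the symmetry $t\mapsto\partial/t$, the terms with $ab=0$ contribute $O(e^{|n|}D^{-\eta/4})$.

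Next consider the terms with $ab\ne0$ and $\Omega(ab\df)>\frac32\ell_2$. By \eqref{eq:mertens},
$$\Eb\,\mathbf 1_{\Omega>3\ell_2/2}\le\ell^{-\frac32\log\frac32}\,\Eb\big((3/2)^\Omega\big)\ll\ell^{\frac12-\frac32\log\frac32}\le\ell^{-1/10}.$$
The Cauchy--Schwarz inequality and Lemma \ref{lem:hooley} give $\Eb H\lesssim\ell^{-1/20}$ for $H=\Delta(\cdot\,;\chi,k)\mathbf 1_{\Omega>3\ell_2/2}$. So by \eqref{eq:pair} and \eqref{eq:schw}, these terms contribute $\lesssim\ell^{-1/20}$.

In each remaining term, one of the two vectors has an ideal with $\Omega\le\frac34\ell_2$. By symmetry and Lemma \ref{lem:few}, their contribution to $\Theta(r,\phi)$ is
$$\ll\sum_{i\ge0}2^{-3di}\int_\Tc n_t^\flat(2^iu)n_t^*(2^iu)\,dt\lesssim e^{2|n|}\ell^{-1/210}.$$
This proves \eqref{eq:middle}.

\emph{Conclusion.} By \eqref{eq:E} and \eqref{eq:unfold}, we have for $\Re(s)>1$
\begin{align*}
D^{s/2}L^*(s)E(h_z,s,\Phi)&=d\int_0^\infty\Theta(r,\phi)r^{-ds}\frac{dr}r,\\
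D^{s/2}\sum_{\gamma\in B(\Q)\backslash G(\Q)}\Phi_\phi(\gamma,s)&=d\int_0^\infty\Theta^\circ(r,\phi)r^{-ds}\frac{dr}r .
\end{align*}
The first identity continues to all $s$. Since $\Theta^\circ$ decays rapidly at $0$ and satisfies \eqref{eq:dep}, the second continues to $\Re(s)>-\eta$. It also holds for $\phi^*$. With \eqref{eq:const}, we obtain for $|\Re(s)|<\eta$
\begin{equation}\label{eq:mellin}
L^*(s)\Rc(z,s)=d\int_0^\infty\big(\Theta(r,\phi)-\Theta^\circ(r,\phi)-\Theta^\circ(1/r,\phi^*)\big)r^{-ds}\frac{dr}r .
\end{equation}
Now let $s\in i\R$ with $|s|\le1$. Differentiating in $s$ only inserts a factor $-d\log r$, so we treat \eqref{eq:mellin} and its derivative together.

Choose a smooth $k_0\ge0$ supported in $[-1,1]$ with $\sum_{n\in\Z}k_0(u-n)=1$, and insert this partition with $u=d\log r$. Put $U:=\ell_2/490$. For $|n|\le U$ and $j\in\{0,1\}$, the real and imaginary parts of $k_0(u-n)u^je^{-su}$ are $O(\ell_2)$ times test functions. By \eqref{eq:dep} and \eqref{eq:middle}, these $n$ contribute
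$$\lesssim e^{2U}\ell^{-1/210}=\ell^{-1/1470}\le\ell^{-1/(490d)}.$$
By \eqref{eq:small}, and \eqref{eq:dep} for $\phi^*$, the $n<-U$ contribute
$$\lesssim\int_0^{e^{(1-U)/d}}\big(r+\ell^{-4}\min(1,rD)+r^{d\eta}D^{-\eta/4}\big)(1+|\log r|)\frac{dr}r\lesssim\ell^{-1/(490d)}.$$
By \eqref{eq:poisson}, the $n>U$ satisfy the same bound, with $\phi$ and $\phi^*$ interchanged. Lemma \ref{lem:Z}(3) shows that $1/L^*(s)$ and its derivative are $\lesssim1$. The dependence on $z$ is polynomial, as noted at the end of section \ref{sub:god}. Since $\delta<1/(490d)$, the theorem follows. \qed

\section{Big CM Cycles in Higher Dimension}\label{sec:CM}
In this section, implied constants may also depend on the data fixed in the theorem being proved.

\subsection{Level of the Siegel Sections}
\begin{lemma}\label{lem:level}
Let $N$ be a multiple of $8c^2|L^\vee/L|$. There is a constant $b>0$, depending only on $L$ and $c$, such that $b\Phi_\mu$ has level $N$ for every CM structure of conductor $c$ on $L$ and every $\mu$.
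\end{lemma}
\begin{proof}
The $\Oc_K$-lattice $L_1:=2c\,\Oc_KL$ lies between $2cL$ and $2L$. So $L_1^\vee/L_1$ has bounded order and is killed by $N/2$. For $\beta\in\Oc_F$, it follows that $\tr(\beta Q(x))$ is integral on $L_1$, and that $\tr(N\beta Q(x))$ is integral on $L_1^\vee$.

Consider the space of functions on $\hat L_1^\vee/\hat L_1$, which contains $\cha(\mu+\hat L)$. At each finite place $v$, it is stable under the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and of $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$, $\beta\in\Oc_v$, in the Weil representation of $W$. These matrices generate $G(\Oc_v)$. The unipotent ones with $\beta\in N\Oc_v$ act trivially, and their normal closure is the principal congruence subgroup of level $N$. This gives the invariance of $\Phi_\mu$. The representation is unitary, so $|\Phi_\mu|\le[L:L_1]^{1/2}$ on $G(\hat\Oc_F)$.
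\end{proof}

\subsection{The Rankin--Selberg Type $L$-series}
\begin{proof}[Proof of Theorem \ref{thm:L}]
The two summands of $E_B(h,s,\Phi_\mu)$ restrict to induced sections on $G(\A_\Q)$. So for $s\in i\R$, the diagonal restriction of $(E^\circ(h,s,\Phi_\mu))_\mu$ is a sum of two absolutely convergent Eisenstein series of weight $d$ for the Weil representation of $L$. By unfolding, it is orthogonal to $g$. Let $\Rc_\mu$ be the remainder in Theorem \ref{thm:main} for $\Phi_\mu$. Then
$$D^{s/2}L(s,g,W)=\int_{\SL_2(\Z)\backslash\Hb}\sum_\mu\Rc_\mu((\tau,\dots,\tau),s)\,\overline{g_\mu(\tau)}\,y^{d/2-2}dx\,dy .$$
On the standard fundamental domain, $g$ decays exponentially in $y$. By Lemma \ref{lem:level} and Theorem \ref{thm:main}, the right side and its derivative are $O(\ell^{-\delta})$ for $|s|\le1$. Since $L(0,g,W)=0$, the derivative of the left side at $s=0$ is $L'(0,g,W)$.
\end{proof}

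\begin{proof}[Proof of Theorem \ref{thm:height}]
Under our assumptions on the discriminants, \cite[Theorem B]{BHKRY20} states that
$$[\widehat\theta(g):\Yc_{\mathrm{big}}]=-\frac1d\deg_\C(\Yc_{\mathrm{big}})\,L'(0,\tilde g,W).$$
Here $L$ is the quadratic lattice underlying the self-dual hermitian lattice, and $\tilde g$ is the vector-valued cusp form induced from $g$. The action of $\Oc_K$ defining $\Yc_{\mathrm{big}}$ gives $L$ a CM structure $(F,W)$ of conductor $1$. For given $d$ and $\mathbf k$ there are finitely many such $L$, so Theorem \ref{thm:L} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}
Let $N=8c^2|L^\vee/L|\prod_{p\in S}p$. For $p\notin S$, the lattice $L\otimes\Z_p$ is self-dual and $\Oc_K$-stable, and $K/F$ is unramified above $p$ by Lemma \ref{lem:level}. We compute the $m$-th Fourier coefficient of $E'_\mu(\tau,0)$ on the line $y=1$ in two ways.

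By \eqref{eq:const}, the diagonal restriction of $D^{s/2}E^\circ$ is $D^{s/2}E^+(\tau,s)+D^{-s/2}E^-(\tau,s)$, where
$$E^+(\tau,s)=\frac1{L^*(s)}\sum_\gamma\Phi_\phi(\gamma h,s),\qquad E^-(\tau,s)=\frac1{L^*(s)}\sum_\gamma\Phi_{\phi^*}(\gamma h,-s).$$
Here $h=h_{(\tau,\dots,\tau)}$, and $\gamma$ runs over $B(\Q)\backslash G(\Q)$. Each sum is $L^{(N)}(1\pm s,\chi)$ times a function that is holomorphic and bounded for $|s|\le1/4$. So the derivatives of $E^\pm$ at $s=0$ are $\lesssim1$ by Lemma \ref{lem:Z}(3). Since $E$ vanishes at $s=0$, so does $E^\circ$, and $E^-(\tau,0)=-E^+(\tau,0)$. Theorem \ref{thm:main} now gives
\begin{equation}\label{eq:deriv}
E_\mu'(\tau,0)=\ell\,E^+(\tau,0)+O(\ell^\epsilon)\qquad(y=1,\ 0\le x\le N).
\end{equation}
The Weil representation of $W$ restricts to that of $V$. Hence $E^+(\tau,0)$ is the $\mu$-component of the holomorphic Eisenstein series for $L$, with coefficients $e(m,\mu)$.

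For the second computation, let $\Diff(\beta)$, for $\beta\in F^\times$, consist of the finite places at which $W$ does not represent $\beta$ and the real places at which $\beta<0$. The term $E_{(\beta)}$ vanishes at $s=0$ to order at least $|\Diff(\beta)|$ \cite{Kud97}. If $\Diff(\beta)$ is a single finite prime, then
$$(y_1\cdots y_d)^{-1/2}E'_{(\beta)}(h_z,0,\Phi_\mu)=b(\beta,\mu)\,e^{2\pi i\tr(\beta z)}$$
for a constant $b(\beta,\mu)$. The intersection calculation behind \cite[Theorem B]{AGHMP18} (see \S5 and \S7 there) states that for $p\notin S$
\begin{equation}\label{eq:aghm}
\frac{[\Zc(m,\mu):\Yc]_p}{\deg_\C(Y)}=-\sum_{\pf\mid p}\ \sum_{\substack{\tr\beta=m\\ \Diff(\beta)=\{\pf\}}}b(\beta,\mu).
\end{equation}

By \eqref{eq:four}, only $\beta=\alpha/N$ with $\alpha\in\df^{-1}$ occur, and
$$L^*(s)E_{(\alpha/N)}(h,s,\Phi_\mu)=D^{-1/2}\,\Wc_\alpha(s)\rho_\alpha(s),\qquad\rho_\alpha(s):=\sum_{\af\mid\alpha\df,\ (\af,N)=1}\frac{\chi(\af)}{(\Nm\af)^s},$$
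where $\Wc_\alpha(s)$ is the part of the integral at the places dividing $N\infty$. Estimating that integral by absolute values gives
$$\Wc_\alpha'(0)\ll w(\alpha)^2(1+|\alpha|)^{-d-2}.$$

We have $\rho_\alpha(0)=0$ exactly when some prime $\pf\nmid N$ that is inert in $K$ divides $\alpha\df$ to an odd power. Since $L$ is self-dual and $\Oc_K$-stable away from $N$, this means that $\Diff(\alpha/N)$ contains a prime not dividing $N$. By \eqref{eq:aghm}, these $\alpha$ contribute exactly
$$-\frac1{\deg_\C(Y)}\sum_{p\notin S}[\Zc(m,\mu):\Yc]_p$$
to the coefficient of $e^{2\pi im\tau}$ in $E_\mu'(\tau,0)$.

For the other $\alpha$ we have $\Wc_\alpha(0)=0$, so
$$E'_{(\alpha/N)}(h,0,\Phi_\mu)=D^{-1/2}\,\Wc_\alpha'(0)\rho_\alpha(0)/L^*(0).$$
Moreover $0\le\rho_\alpha(0)\le w(\alpha)H(\nf_\alpha)$ with $H(\nf):=\sum_{\af\mid\nf}\chi(\af)$, and $\Eb H\ll1$ by \eqref{eq:mertens}. By \eqref{eq:schw} and Lemma \ref{lem:Z}(3), these $\alpha$ contribute $\lesssim1$ in total. Comparing with \eqref{eq:deriv} proves the formula. The last assertion follows because $-e(m,\mu)>0$ when $\Zc(m,\mu)(\C)$ is non-empty. \qed

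\end{document}
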